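\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1.08in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sym}{\operatorname{Sym}_3}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\NS}{\mathcal N}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Cs}{C_{c,\sigma}^\infty}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

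\title[Stationary Navier--Stokes flows from swirling rings]{Compactly Supported Stationary Navier--Stokes Flows from Swirling Rings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35D30, 76D05}
\keywords{stationary Navier--Stokes equations, weak solutions, compact support, convex integration, swirl flows}

\begin{document}

\begin{abstract}
Zhao recently proved that every ball in $\R^3$ carries a nonzero stationary solution of the unforced Navier--Stokes equations, with velocity small in $L^2$ and pressure small in $L^1$. We give a short self-contained proof. The closest earlier constructions cut off straight pipe flows and then repair the resulting errors. We use instead a pure swirl around a circle, with Zhao's logarithmic dipole as its cross-section. Such a ring is already compactly supported and divergence free, and its convective term is the centrifugal force, which contains no derivative. By compactness, a sequence of ever thinner rings produces one fixed integrable stress. Sums of copies of this stress approximate any other stress up to a pressure. The proof needs no fast oscillation, no modulated amplitude, no corrector and no rate of concentration.
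\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns square-integrable solutions of the steady Navier--Stokes system without external force,
\begin{equation}\label{eq:NS}
 -\Delta u+\diver(u\otimes u)+\nabla p=0,
 \qquad \diver u=0
 \quad\text{in }\R^3.
\end{equation}

\begin{definition}\label{def:weak}
A \emph{stationary solution} is a pair $(u,p)\in L^2(\R^3;\R^3)\times L^1(\R^3)$ that satisfies both equations of \eqref{eq:NS} in $\mathcal D'(\R^3)$. It is \emph{compactly supported in} an open set $B$ if $u$ and $p$ vanish almost everywhere outside a compact subset of $B$.
\end{definition}

The pressure drops out against divergence-free test fields, so the velocity of a stationary solution is a weak solution in the usual sense. Our aim is a simple proof of the following result, which is \cite[Theorem~1.2]{Zhao}.

\begin{theorem}[Zhao]\label{thm:main}
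Given a nonempty open ball $B\subset\R^3$ and $\eps>0$, there is a stationary solution $(u,p)$, compactly supported in $B$, with $u\ne0$ and
\[
 \|u\|_{L^2(\R^3)}+\|p\|_{L^1(\R^3)}<\eps.
\]
\end{theorem}

\subsection{Further results}

Let $\Cs(B)$ be the space of smooth divergence-free vector fields with compact support in $B$. The same argument recovers the density statements of \cite[Theorem~1.3]{Zhao}. It also gives equality in the pressure bound $\|p\|_{L^1}\ge\frac13\|u\|_{L^2}^2$ of \cite[Proposition~1.4]{Zhao}.

\begin{corollary}[Flexibility with minimal pressure]\label{cor:flex}
Let $B\subset\R^3$ be a nonempty open ball and $v\in\Cs(B)$. There are stationary solutions $(u^j,p^j)$, compactly supported in $B$ and with $u^j\ne0$, such that
\begin{enumerate}
 \item[(i)] $u^j\to v$ strongly in $L^s$ for $1\le s<2$, strongly in $H^{-1}$, and weakly in $L^2$;
 \item[(ii)] $p^j\le0$ and $\|p^j\|_{L^1}=\frac13\|u^j\|_{L^2}^2$.
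\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} belongs to the theory of convex integration. The idea of removing a defect by adding elementary perturbations one after another goes back to Nash \cite{Nash}. De Lellis and Sz\'ekelyhidi brought it to the Euler equations \cite{DLS09,DLS13}, and Daneri and Sz\'ekelyhidi introduced the straight pipes known as Mikado flows \cite{DS}. Buckmaster and Vicol showed that spatial concentration can overcome viscosity \cite{BV}. Sattig and Sz\'ekelyhidi gave a qualitative, Baire category version of such intermittent schemes \cite{SS}.

For the stationary problem, Luo used concentrated pipes to obtain $L^2$ solutions on $\T^d$, $d\ge4$ \cite{Luo}. Cheskidov and Hou extended this to the dissipation $(-\Delta)^\alpha$ with $\alpha<(d+1)/4$ \cite{CH}, a range that just misses $d=3$, $\alpha=1$. A preprint of Cheskidov and Luo \cite{CL} approaches the problem on $\T^3$ with compactly supported ``viscous eddies''. These are built from axial and radial velocities, whereas the fields used here are purely azimuthal.

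Two works are closest to this one. Zhao \cite{Zhao} proved Theorem~\ref{thm:main} by giving the pipes a logarithmic dipole as cross-section. That proof places the pipes on disjoint periodic geodesics, makes them oscillate, and multiplies them by amplitudes supplied by a geometric lemma. The errors are treated with an incompressibility corrector, a modulated viscosity identity, and both a periodic and a compactly supported symmetric anti-divergence. Zhang and Zheng \cite{ZZ} then found a more economical localization of logarithmic pipes. They cut off a velocity potential and a Beltrami stress potential, so that the linear part of the system stays exact; see \cite[Section~1.5]{ZZ}. Their main theorems concern the evolution equations, but this device makes equal sense for steady fields.

The proof below does not localize a pipe at all, because its pipes are closed. The whole modulation step therefore disappears, along with the error terms that these devices were designed to control. What remains is one computation in cylindrical coordinates, one compactness lemma, and the fact that a certain set of stresses is closed under sums and limits. Beyond calculus and basic integration theory, we use only the Kolmogorov--Riesz compactness criterion.

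Several ingredients are borrowed, although all are proved here. The logarithmic dipole, the form of its viscous stress, and the outline of the final iteration come from \cite{Zhao}. Logarithmically normalized vortices appear earlier, for planar Euler flows, in \cite{DM}. Writing the dipole as a derivative of a potential whose Laplacian controls the viscous stress is done in \cite{ZZ}. That paper also reads the energy off the trace of the stress and obtains nonpositive pressures of minimal norm for time-dependent flows. Identity \eqref{eq:L} below is the standard one behind symmetric anti-divergences; compare \cite{DLS13,ZZ}. To our knowledge, the new points are the use of swirling rings and the replacement of oscillation by compactness and averaging.

\section{Overview of the proof and the ring mechanism}\label{sec:overview}

This section is motivation only. Suppose that a smooth field solves \eqref{eq:NS} up to an error $\diver R$, with $R$ symmetric and integrable. We want to cancel $R$, modulo a multiple of the identity $I$, by adding a field that is small in $L^1$. It turns out to be enough to have, for each unit vector $k$, divergence-free fields $w_n$ supported in a fixed ball such that
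\begin{enumerate}
 \item[(a)] $w_n\to0$ in $L^1$, and $\Delta w_n=\diver S_n$ for symmetric tensors $S_n\to0$ in $L^1$;
 \item[(b)] $\int w_n\otimes w_n\dd x=I-k\otimes k$;
 \item[(c)] $\diver(w_n\otimes w_n)$ is bounded in $L^1$.
\end{enumerate}

Consider a pure swirl $w=v(r,z)e_\theta$ about the axis $\R k$, supported where $r>1$ and normalized by $\|w\|_{L^2}^2=2$. Whatever the profile $v$, property (b) holds by symmetry, and (c) holds because
\[
 \diver(w\otimes w)=-\frac{v^2}{r}\,e_r.
\]
The profile can thus be chosen with only (a) in mind. A bump concentrated at a single scale has $\|\nabla w\|_{L^1}$ of order one, which is the endpoint difficulty described in \cite{Zhao}. But if $v=\partial_z\phi$, the viscous stress can be taken of size $|\Delta(\phi e_\theta)|$. We let $\phi$ approach a logarithm in the $(r,z)$-plane. Its Laplacian then stays bounded in $L^1$ while $\partial_z\phi$ blows up in $L^2$, so (a) holds after normalization.

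The tensors $w_n\otimes w_n$ concentrate on a circle and have no limit in $L^1$. However, only their divergence enters the equation. By (c), they can be replaced by tensors with the same divergence that converge in $L^1$, along a subsequence, to some $M$. By (a), every translate, dilate and positive multiple of $M$ can then be produced with arbitrarily small error. Averaging small copies of $M$ against a function $a\ge0$ gives $a\,(I-k\otimes k)$ by (b). Modulo the identity, every symmetric matrix is a nonnegative combination of three matrices $I-k\otimes k$, and so $R$ can be cancelled.

Section~\ref{sec:prelim} contains the notation and the compactness lemma. The rings are built in Section~\ref{sec:ring} and superposed in Section~\ref{sec:perturbation}. Section~\ref{sec:iteration} proves Theorem~\ref{thm:main}, and Section~\ref{sec:flex} proves Corollary~\ref{cor:flex}.

\section{Preliminaries}\label{sec:prelim}

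\subsection{Notation and the Reynolds system}

We write $B_\rho$ for the open ball of radius $\rho$ about $0\in\R^3$ and $\|\cdot\|_s$ for the norm of $L^s(\R^3)$. Functions on a subset of $\R^3$ are extended by zero, and all differential identities hold in $\mathcal D'(\R^3)$. The space $\Sym$ of symmetric $3\times3$ matrices carries the Frobenius norm, so that $|\tr T|\le\sqrt3\,|T|$. Our conventions are $(\nabla V)_{ij}=\partial_jV_i$ and $(\diver T)_i=\sum_j\partial_jT_{ij}$. For any vector field $V$, the tensor
\begin{equation}\label{eq:L}
 \Lop V:=\nabla V+(\nabla V)^T-(\diver V)I
 \quad\text{is symmetric and satisfies}\quad
 \diver\Lop V=\Delta V.
\end{equation}

Put $\NS(u):=-\Delta u+\diver(u\otimes u)$. Then
\begin{equation}\label{eq:sum}
 \begin{gathered}
 \NS(u+w)=\NS(u)+\NS(w)+\diver(u\otimes w+w\otimes u),\\
 \|u\otimes w+w\otimes u\|_1\le2\|u\|_\infty\|w\|_1.
 \end{gathered}
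\end{equation}
The Reynolds system in an open ball $U$ is
\begin{equation}\label{eq:NSR}
 \NS(u)+\nabla p=\diver R,
 \qquad u\in\Cs(U),\quad p\in L^1(U),\quad R\in L^1(U;\Sym).
\end{equation}
Note that $p$ and $R$ need not be smooth.

\begin{lemma}[Energy from the trace]\label{lem:trace}
If $w\in L^2(\R^3;\R^3)$ and $T\in L^1(\R^3;\Sym)$ have compact support and $\NS(w)=\diver T$, then $\|w\|_2^2=\int\tr T\dd x$.
\end{lemma}

\begin{proof}
Test the equation with a field $\varphi\in C_c^\infty(\R^3;\R^3)$ equal to $x$ near both supports. There $\Delta\varphi=0$ and $\nabla\varphi=I$.
\end{proof}

\subsection{Compactness modulo divergence-free tensors}

The Kolmogorov--Riesz criterion \cite[Theorem~4.26]{Brezis} says the following. A bounded sequence $(F_n)$ in $L^1(\R^3)$, supported in a fixed ball, has a convergent subsequence provided that $\sup_n\|F_n(\cdot+h)-F_n\|_1\to0$ as $h\to0$.

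\begin{lemma}[Compactness]\label{lem:compact}
Let $T_n\in C_c^\infty(B_3;\Sym)$, and suppose that $T_n$ and $\diver T_n$ are bounded in $L^1$. Then there are $M_n\in C_c^\infty(B_4;\Sym)$ with
\[
 \diver M_n=\diver T_n,\qquad \int M_n\dd x=\int T_n\dd x,
\]
such that a subsequence of $(M_n)$ converges in $L^1$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $0$, and let $\Gamma(x)=-\zeta(x)/(4\pi|x|)$. Then $\Gamma\in W^{1,1}(\R^3)$ and $\Delta\Gamma=\delta_0-\eta$ with $\eta\in C_c^\infty(B_1)$. Since $\Gamma$ has compact support, $\int\eta\dd x=1$. With $f_n=\diver T_n$, define
\[
 M_n=\eta*T_n+\Lop(\Gamma*f_n)\in C_c^\infty(B_4;\Sym).
\]
By \eqref{eq:L}, $\diver M_n=\eta*f_n+(f_n-\eta*f_n)=f_n$. The term $\Lop(\Gamma*f_n)$ has integral zero, so $\int M_n\dd x=\int T_n\dd x$.

Each entry of $M_n$ is a fixed linear combination of convolutions $K*b_n$, where $K$ is one of the integrable kernels $\eta,\partial_1\Gamma,\partial_2\Gamma,\partial_3\Gamma$ and $(b_n)$ is bounded in $L^1$. By Young's inequality these convolutions are bounded in $L^1$, and
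\[
 \|(K*b_n)(\cdot+h)-K*b_n\|_1\le\|K(\cdot+h)-K\|_1\,\|b_n\|_1 .
\]
The right side tends to zero as $h\to0$, uniformly in $n$, so the criterion applies.
\end{proof}

\section{The logarithmic ring}\label{sec:ring}

\begin{lemma}[Logarithmic ring]\label{lem:ring}
For every unit vector $k\in\R^3$ there are $w_n\in\Cs(B_4)$ and $S_n,M_n,M\in L^1(B_4;\Sym)$ such that
\[
 \Delta w_n=\diver S_n,\qquad
 \diver(w_n\otimes w_n)=\diver M_n,\qquad
 \int M\dd x=I-k\otimes k,
\]
and $w_n\to0$, $S_n\to0$, $M_n\to M$ in $L^1$.
\end{lemma}

\begin{proof}
Let $(r,\theta,z)$ be cylindrical coordinates about the axis $\R k$, with frame $(e_r,e_\theta,k)$, and put $y=(r-2,z)\in\R^2$. The solid torus $\{|y|<1\}$ lies in $B_3$. On it we have $1<r<3$ and $\mathrm dx=r\dd\theta\dd y$.

\step{Step 1: the cross-section.}
Fix a smooth function $\chi(y)$, compactly supported in the unit disc and equal to $1$ near $0$. For $n\ge1$ set
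\[
 g_n(y)=\log\bigl(|y|^2+n^{-2}\bigr),\qquad \phi_n=\chi g_n.
\]
On the unit disc,
\[
 |g_n|\le\log\frac2{|y|^2},\qquad
 |\nabla_yg_n|\le\frac2{|y|},\qquad
 \Delta_yg_n=\frac{4n^{-2}}{(|y|^2+n^{-2})^2},
\]
and the last function has integral $4\pi$ over $\R^2$. Hence $\phi_n$, $\nabla_y\phi_n$ and $\Delta_y\phi_n$ are bounded in $L^1(\R^2)$. Near $y=0$, the functions $\partial_z\phi_n$ converge almost everywhere to $2z/|y|^2$, which is not square integrable there. By Fatou's lemma, $\|\partial_z\phi_n\|_{L^2(\R^2)}\to\infty$.

\step{Step 2: the viscous term.}
Let $A_n=\phi_ne_\theta$. Since $\phi_n$ does not depend on $\theta$, we have $A_n\in\Cs(B_3)$ and
\[
 \Delta A_n=\bigl(\Delta_y\phi_n+r^{-1}\partial_r\phi_n-r^{-2}\phi_n\bigr)e_\theta.
\]
By Step~1, $\partial_zA_n$ and $\Delta A_n$ are bounded in $L^1(\R^3)$, while $c_n:=\sqrt2/\|\partial_zA_n\|_2\to0$. Define
\[
 w_n=c_n\partial_zA_n,\qquad
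 S_n=c_n\bigl(\Delta A_n\otimes k+k\otimes\Delta A_n\bigr).
\]
Then $w_n\in\Cs(B_3)$, $\|w_n\|_2^2=2$, and $w_n,S_n\to0$ in $L^1$. Moreover,
\[
 \diver S_n=c_n\partial_z\Delta A_n+c_n(\Delta\diver A_n)k=\Delta w_n.
\]

\step{Step 3: the convective term.}
The field $w_n$ has the form $v_n(r,z)e_\theta$. The mean of $e_\theta\otimes e_\theta$ over $\theta$ is $\frac12(I-k\otimes k)$, and $\partial_\theta e_\theta=-e_r$. Therefore
\[
 \int w_n\otimes w_n\dd x=I-k\otimes k,
 \qquad
 \diver(w_n\otimes w_n)=\frac{v_n}r\,\partial_\theta(v_ne_\theta)=-\frac{|w_n|^2}r\,e_r.
\]
Since $r>1$ on the support, both $w_n\otimes w_n$ and its divergence have $L^1$ norm at most $2$. Apply Lemma~\ref{lem:compact} to $T_n=w_n\otimes w_n$, pass to the convergent subsequence, and call the limit $M$.
\end{proof}

\section{The perturbation proposition}\label{sec:perturbation}

\begin{proposition}[Perturbation by rings]\label{prop:perturbation}
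Let $U\subset\R^3$ be an open ball, $R\in L^1(U;\Sym)$ and $\delta>0$. There are $w\in\Cs(U)$ and $E\in L^1(U;\Sym)$ such that
\begin{gather}
 \NS(w)=\diver\bigl(2|R|I-R+E\bigr),\qquad \|w\|_1+\|E\|_1<\delta,\label{eq:pert}\\
 \|w\|_2^2\le8\|R\|_1+2\delta.\label{eq:pert-energy}
\end{gather}
\end{proposition}

\begin{proof}
The bound \eqref{eq:pert-energy} follows from \eqref{eq:pert}, because Lemma~\ref{lem:trace} gives
\[
 \|w\|_2^2=\int\bigl(6|R|-\tr R+\tr E\bigr)\dd x.
\]
Call a tensor $T\in L^1(U;\Sym)$ \emph{attainable} if, for every tolerance $\delta>0$, there are $w\in\Cs(U)$ and $E\in L^1(U;\Sym)$ with
\[
 \NS(w)=\diver(T+E),\qquad \|w\|_1+\|E\|_1<\delta.
\]
We must show that $2|R|I-R$ is attainable.

\step{Step 1: limits and sums.}
An $L^1$ limit of attainable tensors is attainable, since a small difference can be put into $E$. Now let $T$ and $T'$ be attainable. First choose $(w,E)$ for $T$ with tolerance $\delta/2$. Then choose $(w',E')$ for $T'$ with tolerance $\delta/(2+4\|w\|_\infty)$. By \eqref{eq:sum}, the pair
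\[
 \bigl(w+w',\ E+E'+w\otimes w'+w'\otimes w\bigr)
\]
works for $T+T'$ with tolerance $\delta$. So finite sums of attainable tensors are attainable.

\step{Step 2: a single ring.}
Fix a unit vector $k$, and take $w_n,S_n,M_n,M$ from Lemma~\ref{lem:ring}. Let $c\ge0$, $\ell>0$ and $\xi\in\R^3$, with $\xi+B_{4\ell}\subset U$. The fields $\widetilde w_n(x)=\sqrt c\,w_n((x-\xi)/\ell)$ belong to $\Cs(U)$, tend to zero in $L^1$, and satisfy
\[
 \NS(\widetilde w_n)=\diver\left[c\,M_n\Bigl(\frac{x-\xi}\ell\Bigr)-\frac{\sqrt c}\ell\,S_n\Bigl(\frac{x-\xi}\ell\Bigr)\right].
\]
Letting $n\to\infty$ with $c,\ell,\xi$ fixed shows that $c\,M((\cdot-\xi)/\ell)$ is attainable.

\step{Step 3: averaging.}
Let $a\in C_c(U)$ be nonnegative, and put $M^\ell=\ell^{-3}M(\cdot/\ell)$. Take $\ell$ so small that $\supp a+B_{4\ell}\subset U$. In the formula
\[
 a*M^\ell=\int a(\xi)\,M^\ell(\cdot-\xi)\dd\xi,
\]
the integrand is a continuous, compactly supported function of $\xi$ with values in $L^1(U;\Sym)$. These values are attainable by Step~2. The integral is the $L^1$ limit of its Riemann sums, so it is attainable by Step~1. As $\ell\to0$,
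\[
 \|a*M^\ell-a\,(I-k\otimes k)\|_1\le\int|M(x)|\,\|a(\cdot-\ell x)-a\|_1\dd x\longrightarrow0.
\]
Thus $a\,(I-k\otimes k)$ is attainable. By density, this holds for every nonnegative $a\in L^1(U)$ and every unit vector $k$.

\step{Step 4: diagonalization.}
Let $Q\in\Sym$ have eigenvalues $\lambda_i$ and orthonormal eigenvectors $k_i$. From $\sum_ik_i\otimes k_i=I$ and $\sum_i\lambda_ik_i\otimes k_i=Q$ we get
\[
 2|Q|I-Q=\sum_{i=1}^3\Bigl(|Q|+\lambda_i-\frac12\tr Q\Bigr)(I-k_i\otimes k_i).
\]
The coefficients are nonnegative, since $|\lambda_i-\frac12\tr Q|\le\frac12\sum_j|\lambda_j|\le|Q|$. By Steps~1 and~3, $2|R|I-R$ is therefore attainable whenever $R$ takes finitely many values. Such $R$ are dense in $L^1(U;\Sym)$, and the map $R\mapsto2|R|I-R$ is continuous on that space. Step~1 completes the proof.
\end{proof}

\section{Iteration and proof of the main theorem}\label{sec:iteration}

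Let $U$ be an open ball with $\overline U\subset B$, and let $u_0\in\Cs(U)$ be nonzero. Set
\[
 p_0=0,\qquad R_0=u_0\otimes u_0-\Lop u_0,\qquad m=\|u_0\|_2^2+2\|\nabla u_0\|_1.
\]
By \eqref{eq:L}, the triple $(u_0,p_0,R_0)$ solves \eqref{eq:NSR}, and $\|R_0\|_1\le m$. Fix $\kappa$ with $0<\kappa\le\min\{m,\|u_0\|_1\}$.

Suppose that $(u_q,p_q,R_q)$ solves \eqref{eq:NSR} with $\|R_q\|_1\le4^{-q}m$. Apply Proposition~\ref{prop:perturbation} with $R=R_q$ and $\delta=4^{-q-1}\kappa/(1+2\|u_q\|_\infty)$, and define
\[
 u_{q+1}=u_q+w,\qquad
 p_{q+1}=p_q-2|R_q|,\qquad
 R_{q+1}=E+u_q\otimes w+w\otimes u_q.
\]
By \eqref{eq:sum} and \eqref{eq:pert}, the new triple solves \eqref{eq:NSR}, and
\[
 \|R_{q+1}\|_1\le(1+2\|u_q\|_\infty)\,\delta\le4^{-q-1}m.
\]
So the induction continues. By \eqref{eq:pert} and \eqref{eq:pert-energy}, the increments satisfy
\[
 \|u_{q+1}-u_q\|_2^2\le9\cdot4^{-q}m,\qquad
 \|u_{q+1}-u_q\|_1\le4^{-q-1}\kappa,\qquad
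 \|p_{q+1}-p_q\|_1\le2\cdot4^{-q}m.
\]
Hence $u_q\to u$ in $L^2\cap L^1$ and $p_q\to p$ in $L^1$, where $u$ and $p$ vanish outside $U$ and
\begin{equation}\label{eq:final}
 \|u-u_0\|_2\le6\sqrt m,\qquad
 \|u-u_0\|_1\le\frac\kappa3,\qquad
 \|p\|_1\le3m,\qquad p\le0.
\end{equation}
Since $u_q\otimes u_q\to u\otimes u$ and $R_q\to0$ in $L^1$, we can pass to the limit in \eqref{eq:NSR} and in $\diver u_q=0$. Thus $(u,p)$ is a stationary solution, compactly supported in $B$.

Because $\kappa\le\|u_0\|_1$, the second bound in \eqref{eq:final} shows that $u\ne0$. The first and third give
\[
 \|u\|_2+\|p\|_1\le7\sqrt m+3m.
\]
If we start from a sufficiently small nonzero multiple of $u_0$, the right side is less than $\eps$. This proves Theorem~\ref{thm:main}. \qed

\section{Proof of the flexibility corollary}\label{sec:flex}

\begin{proof}[Proof of Corollary~\ref{cor:flex}]
Every solution built in Section~\ref{sec:iteration} has $p\le0$. Lemma~\ref{lem:trace} with $T=-pI$ then gives $\|u\|_2^2=3\|p\|_1$, which is (ii).

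If $v=0$, statement (i) follows by letting $m\to0$ in that construction. If $v\ne0$, choose $U\supset\supp v$, take $u_0=v$, and let $\kappa\to0$. By \eqref{eq:final}, the resulting velocities are bounded in $L^2$ and converge to $v$ in $L^1$. They therefore converge weakly in $L^2$ and, by interpolation, strongly in $L^s$ for $1\le s<2$. Convergence in $H^{-1}$ follows from the Sobolev embedding $L^{6/5}(\R^3)\subset H^{-1}(\R^3)$.
\end{proof}

\end{document}
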